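# Prime-size tiles with a small shadow tile only by lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horak and Kim conjectured that every tiling of Z^d by a generating tile of prime size p is a lattice tiling. This contains the conjecture that the tiling of R^n by crosses is unique when 2n+1 is prime. We prove the Horak–Kim conjecture, in every dimension, for all tiles covered by at most p/3 parallel lines; for large p, (1/2−o(1))p lines suffice. In each fixed dimension and for large p, we also prove it for all convex tiles and for all tiles with many lattice tilings. Finally, we prove that every tiling of R^n by crosses is face-to-face whenever 2n+1 is prime.

## 1. Introduction

A *tiling* by a finite set V ⊂ Z^d is a set T such that every point of Z^d is uniquely v+t with v ∈ V and t ∈ T. It is a *lattice tiling* if T is a coset of a subgroup. We call V *generating* if V−V generates Z^d.

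The cross {0, ±e_1, …, ±e_n} is the Lee ball of radius one. Chen, Huang and Luo [3] have announced a proof of the Golomb–Welch conjecture, which says that larger Lee balls do not tile when n ≥ 3. The classification of tilings by crosses remains open.

If 2n+1 is composite, there are uncountably many tilings of Z^n by crosses [7], and there are tilings of R^n by crosses that are not face-to-face [13]. If 2n+1 is prime, it is conjectured [7, 8] that R^n has only one tiling by crosses up to congruence, a face-to-face lattice tiling. Horak and Kim proposed a general explanation.

**Conjecture** [9, 10]. *Every tiling of Z^d by a generating tile of prime size is a lattice tiling.*

### Previous results

Szegedy [14] proved that all such tilings are periodic. The conjecture is known in the following cases:

- d = 2, by Rédei [12].
- d = 3, where it amounts to Rédei's factorization conjecture. Deng, Li and Zhang [4] recently deduced this from Ball's strong cylinder conjecture, which they and Sziklai [15] proved.
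- Tiles of size at most 7, by Horak and Kim [9].
- The cross in Z^5, by Horak and Hromada [8].

Horak and Hromada also showed that, for 2n+1 prime, all tilings of R^n by crosses are face-to-face *provided* the tiling of Z^n is unique. I know of no earlier proof of the conjecture for a general class of tiles with d ≥ 4 and p ≥ 11.

### New results

In Theorems A–C, V ⊂ Z^d is a generating tile of prime size p. Put

β(p) = max{ p/3, p/2 − p/log₂p }.

**Theorem A.** *If the image of V in F_p^d is covered by at most β(p) parallel lines, then every tiling by V is a lattice tiling.*

There is no restriction on d or p. The theorem applies, for example, whenever V ⊂ [0,N)^d and p ≥ 3N^{d−1}. It also applies whenever V shares two thirds of its points with a nonzero translate of itself.

To compare it with the full conjecture, take positive integers l_0, …, l_{d−1} with sum p, where d < p. Put e_0 = 0 and

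V = {(t, e_i) : 0 ≤ i < d, 0 ≤ t < l_i} ⊂ Z × Z^{d−1}.

For d = p−1 this is the semi-cross, which is equivalent to the entire conjecture [9]. Theorem A settles these tiles for all d ≤ β(p). Each then has exactly p(d−1)! tilings, one for each way to arrange labelled arcs of lengths l_i so that they partition Z/p.

Call a finite subset of Z^d *convex* if it contains every integer point of its convex hull.

**Theorem B.** *For all d and k there is p_0 with the following property. If p ≥ p_0 and V is a disjoint union of at most k convex sets, then every tiling by V is a lattice tiling.*

**Theorem C.** *For all d and ε > 0 there is p_0 with the following property. If p ≥ p_0 and V has at least εp^{d−1} lattice tilings containing the origin, then every tiling by V is a lattice tiling.*

Theorem C covers the sets {0} ∪ μe_1 ∪ … ∪ μe_d ⊂ F_p^d, where μ ≤ F_p^* has index d. They have (d−1)!|μ|^{d−1} lattice tilings through the origin. So for fixed d and large p, the perfect code correcting one error with value in μ is unique up to equivalence. The cross is the case μ = {±1}.

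A *polycube* is a face-connected finite union of unit grid cubes. It is *flat* if it lies in a single layer of the grid.

**Theorem D.** *In any tiling of R^d by translates of a non-flat polycube of prime volume, the translation vectors lie in one coset of Z^d.*

This removes the hypothesis from the theorem of Horak and Hromada. With [13], it shows that R^n has a tiling by crosses that is not face-to-face if and only if 2n+1 is composite.

**Corollary.** *A non-flat polycube in R^d of prime volume p and surface area at most 2dβ(p) admits only lattice tilings by translates.*

Indeed, the surface area is at least twice the sum of the sizes of the d coordinate shadows, so Theorems D and A apply.

**What is not proved.** The full conjecture remains open, as does uniqueness of the tiling of Z^n by crosses. The axis shadows of the cross have size p−2, roughly twice what Theorem A allows.

The proof of Theorem A compares two bounds for the number of nonzero Fourier coefficients of a tiling. Suppose their largest denominator is (ζ−1)^w, where ζ = e^{2πi/p}. Parseval's identity gives at most p^{2w/(p−1)} coefficients. If V lies on b parallel lines, an algebraic argument gives at least b^{w/(b−1)}. For b ≤ β(p) this forces w = 0.

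## 2. The Fourier upper bound

**Lemma 1** (Szegedy [14]). *Every tiling T by a generating tile V of prime size p satisfies T + pZ^d = T.*

*Proof* (as in [9]). The p-th convolution power of 1_V is congruent to 1_{pV} modulo p. Hence 1_{pV} * 1_T ≡ p^{p−1} ≡ 0 (mod p). So for each x, either all or none of the p points x−pv lie in T. Thus each p(v−v′) is a period, and these vectors generate pZ^d. ∎

Until Section 7 we therefore work in G = F_p^d. The set V injects into G and affinely spans it, and V ⊕ T = G. We must show that T is an affine hyperplane. The case d = 1 is trivial, so assume d ≥ 2.

A *root* is a nonzero element of V−V. Let S be the set of linear forms on G that are injective on V. For U ⊂ G, write Û(ξ) = Σ_{u∈U} ζ^{ξ(u)}.

**Lemma 2.** *The Fourier transform of T is supported on S ∪ {0}. Every line parallel to a root meets T exactly once.*

*Proof.* For ξ ≠ 0, the Fourier transforms of V and T at ξ have product zero. A sum of p powers of ζ vanishes exactly when the powers are distinct. This proves the first claim. If h is a root, no form in S vanishes on h. So the function on G/F_p h that counts the points of T has no nontrivial Fourier coefficient. It is therefore constant, equal to 1. ∎

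Fix a root h. Choose coordinates G = F_p × F_p^e, where e = d−1 and h = (1,0). Then

T = {(F(x), x) : x ∈ F_p^e}

for some function F. Put S_h = {η ∈ F_p^e : (1,η) ∈ S}.

Let R = F_p[X_1, …, X_e]. The linear functionals λ: R → F_p form an R-module, with (Qλ)(P) = λ(QP). For λ ≠ 0 define

rk λ = dim Rλ,  ord λ = min{deg P : λ(P) ≠ 0}.

Write ev_η for evaluation at η.

**Proposition 3.** *If T is not a hyperplane, there is a nonzero functional λ = Σ_{η∈S_h} A(η) ev_η such that*

ord λ ≥ 1 and rk λ ≤ p^{2 ord λ/(p−1)}.  (1)

*Proof.* Put a(η) = p^{−e} Σ_x ζ^{F(x)+η·x}. By Lemma 2, a is supported on S_h. Let π = ζ−1, so that π^{p−1} is p times a unit of Z[ζ]. Let w be the least integer such that π^w a(η) ∈ Z[ζ] for all η. Let A(η) ∈ F_p be the residue of π^w a(η) modulo π. Then A ≠ 0. If its support has N points, the associated functional λ is nonzero and has rank at most N.

Fourier inversion gives Σ_η a(η)ζ^{−η·x} = ζ^{F(x)}. Hence, for every multi-index m,

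Σ_η a(η) ∏_i (ζ^{η_i}−1)^{m_i} ∈ Z[ζ].

If |m| < w, multiply by π^{w−|m|} and reduce modulo π. Since (ζ^j−1)/π ≡ j, we obtain Σ_η A(η)η^m = 0. Thus ord λ ≥ w.

Now suppose A(η) ≠ 0. Then π^w a(η) is a nonzero algebraic integer, and π has norm ±p. So ∏_σ |σa(η)| ≥ p^{−w}, where σ runs over Gal(Q(ζ)/Q). The AM–GM inequality gives

(p−1)^{−1} Σ_σ |σa(η)|² ≥ p^{−2w/(p−1)}.

For every σ, Parseval's identity gives Σ_η |σa(η)|² = 1. Therefore N ≤ p^{2w/(p−1)}, and in particular w ≥ 0.

If w = 0, a single coefficient accounts for the whole Parseval sum. Then F is affine, contrary to hypothesis. So w ≥ 1, and (1) follows. ∎

The use of Parseval's identity is a cyclotomic version of the relation between Fourier granularity and sparsity for Boolean functions [6]. For a related group-ring approach to Rédei's planar theorem, see [5].

## 3. The algebraic lower bound

For an affine subspace Λ ⊂ F_p^e, let I(Λ) be the ideal generated by the affine-linear polynomials that vanish on Λ. Call an ideal I ⊂ R *b-split* if the following holds for every Λ of positive dimension:

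> I + I(Λ) contains a product of at most b affine-linear polynomials, none of which vanishes identically on Λ.

The empty product 1 is allowed. The next lemma is a bound of Cayley–Bacharach type. Induction over linear factors is used similarly in Abedelfatah's work on the Eisenbud–Green–Harris conjecture [1].

**Lemma 4.** *Let b ≥ 2 and let I be b-split. If λ ≠ 0 and Iλ = 0, then*

rk λ ≥ b^{ord λ/(b−1)}.

*Proof.* We use induction on the dimension of an affine subspace Λ with I(Λ)λ = 0. The whole space is one such subspace. If Λ is a point, then λ is a multiple of an evaluation, so it has rank 1 and order 0.

Otherwise some product ℓ_1⋯ℓ_k as in the definition kills λ. Delete factors until no proper subproduct kills λ. Then 1 ≤ k ≤ b. Put

λ_i = (∏_{j≠i} ℓ_j) λ ≠ 0.

This functional is killed by I, by I(Λ) and by ℓ_i. In particular ℓ_i is not a nonzero constant on Λ, so it cuts out a hyperplane of Λ. Also ord λ_i ≥ ord λ − (k−1). By induction,

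rk λ_i ≥ b^{(ord λ−k+1)/(b−1)}.

Let M_i = ℓ_1⋯ℓ_i Rλ, so that M_0 = Rλ and M_k = 0. Multiplication by ℓ_{i+1}⋯ℓ_k maps M_{i−1} onto Rλ_i and kills M_i. Hence

rk λ ≥ Σ_i rk λ_i ≥ k · b^{(ord λ−k+1)/(b−1)}.

Finally, k ≥ b^{(k−1)/(b−1)} for 1 ≤ k ≤ b, by concavity of the logarithm. ∎

**Lemma 5.** *If 2 ≤ b ≤ β(p), then no functional satisfying (1) is killed by a b-split ideal.*

*Proof.* By Lemma 4 it suffices to prove b^{1/(b−1)} > p^{2/(p−1)}. The left side decreases with the real variable b > 1, so we may test the upper bounds for b.

At b = p/3 the inequality reads (p+3) log p > (p−1) log 27. This is clear for p ≥ 27, and is checked directly for p = 11, 13, 17, 19, 23. For p ≤ 7 the only case is p = 7, b = 2, where 2^6 > 7².

Now let b = θp with θ = 1/2 − 1/log₂p. We may assume θ > 1/3. Then p^{2(b−1)/(p−1)} ≤ p^{2θ} = p/4 < b. ∎

## 4. Proof of Theorem A

Suppose V meets exactly b ≤ β(p) lines of some parallel class. Then b ≥ 2, since V spans G. Since b < p, these lines are parallel to a root h. Use the coordinates of Section 2 for this h. The lines are F_p × {x_i}, for distinct points x_1, …, x_b that affinely span F_p^e. Let n_i ≥ 1 be the number of points of V on the i-th line, so that Σ n_i = p.

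Suppose T is not a hyperplane. Take λ from Proposition 3 and put k = ord λ. Let λ⁰ agree with λ on homogeneous polynomials of degree k and vanish on those of all other degrees. Then ord λ⁰ = k. We use one observation.

(∗) *If deg P ≤ j and Pλ = 0, then the degree-j part P_j of P satisfies P_jλ⁰ = 0.*

This is trivial for j > k. Otherwise, for homogeneous Q of degree k−j, we have λ⁰(P_jQ) = λ(P_jQ) = λ(PQ) = 0.

Choose homogeneous polynomials whose products with λ⁰ form a basis of Rλ⁰. Their products with λ are also linearly independent, as one sees by applying (∗) to the top-degree part of a dependence. So rk λ⁰ ≤ rk λ, and λ⁰ also satisfies (1).

Let I be the annihilator of λ⁰ in R. By Lemma 5, it remains to show that I is b-split.

For η ∈ S_h, the values t+η·x with (t,x) ∈ V run through F_p. So for 0 ≤ m ≤ p−2, the polynomial Σ_{(t,x)∈V} (t+X·x)^m vanishes on S_h and kills λ. By (∗),

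Σ_i n_i (X·x_i)^m ∈ I  (0 ≤ m ≤ p−2).  (2)

Let Λ have positive dimension. The ideal I contains every form of degree greater than k. So if 0 ∉ Λ, then I + I(Λ) = R, and there is nothing to prove.

Suppose Λ is a linear subspace. Let y_1, …, y_s be the distinct restrictions to Λ of the forms X·x_i. Then s ≤ b, and s ≥ 2 because the x_i affinely span. Let m_j be the sum of the n_i belonging to y_j. The m_j are positive integers with sum p, so m_1 ≠ 0 in F_p.

Modulo I + I(Λ), (2) says that Σ_j m_j y_j^m = 0 for 0 ≤ m ≤ s−1. Combine these equations using the coefficients of the polynomial ∏_{j≥2}(Y−y_j). The result is

m_1 ∏_{j≥2} (y_1−y_j) = 0.

Thus I + I(Λ) contains a product of s−1 linear forms that are nonzero on Λ. So I is b-split, a contradiction. ∎

## 5. Proof of Theorem B

A convex tile need not have a small shadow: it may consist of several long segments in different directions. We need a second criterion.

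We use the Rédei–Megyesi theorem [12]: *p non-collinear points of F_p² determine at least (p+3)/2 directions.*

**Proposition 6.** *Suppose V is a disjoint union of r arithmetic progressions whose differences take K ≥ 1 values. If 2^{K−1}r ≤ β(p), then every tiling by V is a lattice tiling.*

*Proof.* A one-point progression can be assigned any difference, and r < p. So we may assume that the differences h_1, …, h_K are roots. Put b = 2^{K−1}r. Then b ≥ 2, since V is not collinear.

Fix any root h, and let I be the ideal of polynomials vanishing on S_h. It kills the functional of Proposition 3. By Lemma 5, it suffices to show that I is b-split. Since R/I is a product of fields, I + I(Λ) is the ideal of polynomials vanishing on S_h ∩ Λ. We may assume this set is nonempty.

Define an integer-valued function on G by

q = 1_V * (δ_0−δ_{h_1}) * ⋯ * (δ_0−δ_{h_K}).

Each progression telescopes against its own factor. So ‖q‖_1 ≤ 2b, and Σq = 0.

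Let L be the span of the forms (1,η) with η ∈ Λ. It has dimension at least 2. Let q′ be the pushforward of q to G/L^⊥.

We claim that q′ ≠ 0. Otherwise the Fourier transform of q vanishes on L. Then every ξ ∈ L with ξ(h_1)⋯ξ(h_K) ≠ 0 lies in S. Choose a two-dimensional subspace L′ ⊂ L containing an element of S. No h_j vanishes on all of L′, so at most K of its p+1 projective points lie outside S. The image of V in G/(L′)^⊥ ≅ F_p² then consists of p non-collinear points determining at most K directions. Since K ≤ b < p/2, this contradicts the Rédei–Megyesi theorem.

Fix x_+ with q′(x_+) > 0. For ξ ∈ S ∩ L we have Σ_x q′(x)ζ^{ξ(x)} = 0 and Σq′ = 0. Hence q′ sums to zero on each fibre of ξ. In particular,

ξ(x_+−x) = 0 for some x with q′(x) < 0.

There are at most b such points x. Each gives an affine-linear function of η that is not identically zero on Λ, because x ≠ x_+ in G/L^⊥. The product of these functions vanishes on S_h ∩ Λ, as required. ∎

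The *lattice width* of P ⊂ R^d is the least length of the image of P under a nonzero integer linear form. Khinchine's flatness theorem (see [2]) states that there is a constant ω_d such that every convex body of lattice width greater than ω_d contains an integer point.

**Lemma 7.** *Every sequence of convex sets U_n ⊂ Z^d has a subsequence along which U_n is a disjoint union of o(|U_n|) + O(1) arithmetic progressions with O(1) distinct differences.*

*Proof.* We use induction on d; the case d = 0 is trivial. Let P be the convex hull of U_n. Suppose its lattice width is bounded along a subsequence. Then U_n splits into boundedly many convex subsets of affine lattices of rank d−1, and induction applies.

Otherwise the widths tend to infinity. By flatness, there is δ = δ_n → 0 such that every translate of δP contains an integer point. Thus the integer translates of −δP cover R^d, and −δP contains a measurable fundamental domain D for Z^d. Since U_n − D ⊂ (1+δ)P,

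|U_n| ≤ (1+δ)^d vol P.

Let P′ = x + (1−δ)P be any translate of (1−δ)P. The sets z + D with z ∈ P′ ∩ Z^d cover x + (1−2δ)P. Hence

|P′ ∩ Z^d| ≥ (1−2δ)^d vol P ≥ (1−o(1))|U_n|.

Since R^d is connected, two distinct integer translates of −δP meet. So there is a nonzero integer vector h = δ(y−y′) with y, y′ ∈ P. Both P′ = δy′ + (1−δ)P and P′ + h lie in P. Therefore all but o(|U_n|) points z ∈ U_n satisfy z+h ∈ U_n. So U_n splits into o(|U_n|) maximal progressions of difference h. ∎

If Theorem B failed, there would be counterexamples with d and k fixed and p → ∞. Apply Lemma 7 to each convex piece. Along a subsequence we get K = O(1) and r = o(p), which contradicts Proposition 6. ∎

## 6. Proof of Theorem C

In this section p → ∞, and implied constants do not depend on p. We use two standard forms of Weil's bound (see [11]), with the convention χ(0) = 0.

- Let C be an absolutely irreducible curve of bounded degree over F_p. Let f be a rational function of bounded degree on C, defined over F_p, with a simple pole. Then Σ_P χ(f(P)) = O(√p) for every nontrivial multiplicative character χ. The sum is over the rational points where f is defined.
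- For boundedly many distinct t_i ∈ F_p and multiplicative characters χ_i, not all trivial, Σ_t ∏_i χ_i(t−t_i) = O(√p).

**Lemma 8.** *Fix d ≥ 2 and c ∈ (0,1). Let U ⊂ F_p^d have p points, and suppose at least cp^d linear forms are injective on U. Then, for large p, U lies on O(1) absolutely irreducible curves of bounded degree. Each is defined over F_p and contains at least cp − O(1) points of U.*

*Proof.* For m < cp, the polynomial Σ_{u∈U}(ξ·u)^m has at least cp^d zeros. It vanishes identically by the Schwartz–Zippel lemma. Its multinomial coefficients are nonzero, so 1_U is orthogonal to all polynomials of degree less than cp.

Project U to a coordinate plane. We claim that the image Z lies on a curve of bounded degree. We may assume |Z| ≥ 2. Then the pushforward of 1_U is nonzero modulo p at every point of Z.

Take a plane curve of least degree ν containing Z, over the algebraic closure. Then ν = O(√p). Let C be a component, of degree δ. Multiply the pushforward by the equation of the other components. By minimality this gives a nonzero function. Its support Z′ lies on C and on no other component, and it is orthogonal to all polynomials of some degree k = cp − O(√p).

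Thus Z′ fails to impose independent conditions in degree k. Serre duality on the projective closure of C gives a nonzero map

I_{Z′}(k) → ω_C = O_C(δ−3).

It is injective because C is integral. Comparing degrees gives |Z′| ≥ δ(k−δ+3). Summing over the components gives p ≥ ν(cp − O(√p)), so ν = O(1).

Applying this to every coordinate plane, we find that U lies in an algebraic set of bounded degree and dimension at most one. Discard irreducible components until none is redundant for covering U. For each remaining component, choose a point of U lying on it alone. Multiply 1_U by a polynomial of bounded degree that is nonzero at this point and vanishes on the other components. The result is nonzero and orthogonal to all polynomials of degree up to cp − O(1). Its support therefore has at least cp − O(1) points. So the component is a curve. By Bézout's theorem it equals its Frobenius conjugate. ∎

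**Lemma 9.** *Let U ⊂ F_p² be the graph of a permutation. Suppose the slopes determined by U miss a coset of a subgroup of F_p^* of bounded index. Then U is a line, provided p is large.*

*Proof.* Lemma 8 applies to U. The coordinates x and y are nonconstant on each resulting curve. Let C and C′ be two of these curves. Suppose that either C ≠ C′, or C = C′ and x has degree at least two on C. Put

s(P,Q) = (y(P)−y(Q)) / (x(P)−x(Q)).

For all but O(1) points Q ∈ C′(F_p), the vertical line through Q meets C transversally at a geometric point P ≠ Q. For all but O(1) points Q′ ∈ C′(F_p), the function s(·,Q)/s(·,Q′) then has a simple pole at P. By Cauchy–Schwarz and Weil's bound, every nontrivial χ satisfies

|Σ_{P∈U∩C, Q∈U∩C′, P≠Q} χ(s(P,Q))|² ≤ p · (O(p²√p) + O(p²)) = o(p⁴).

There are at least c′p² such pairs, for some constant c′ > 0. Their slopes therefore meet every coset of the subgroup, a contradiction.

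So U lies on a single curve, on which x has degree one. By symmetry y also has degree one. The curve is thus a line or a hyperbola (x−a)(y−b) = c with c ≠ 0. Such a hyperbola has only p−1 affine points. ∎

*Proof of Theorem C.* The case d = 2 is Rédei's theorem. Let d ≥ 3 and take a sequence of counterexamples with p → ∞. We have |S| ≥ ε(p−1)p^{d−1}, so Lemma 8 applies to V.

**Step 1: V lies on concurrent lines.** Let u be the number of root directions. For a uniformly random form ξ, the events ξ(h) = 0, one for each root direction, are pairwise independent with probability 1/p. Chebyshev's inequality gives |S|/p^d ≤ p/u. So u = O(p).

Let C and C′ be curves from Lemma 8, possibly equal. Consider the direction map C × C′ ⇢ P^{d−1}, given by (x,x′) ↦ [x−x′]. If it were generically finite, its fibres would have bounded size outside a curve of bounded degree. Then V would determine at least c′p² directions. So its image has dimension at most one, and its differential has rank at most one. This says that the tangent lines at smooth points x ∈ C and x′ ∈ C′ always meet in projective space.

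A family of pairwise meeting lines is coplanar or concurrent. The first alternative is impossible, since V spans G and d ≥ 3. So all the tangent lines pass through one point. Projection from this point has zero differential on each curve. Each curve has degree less than p, so the projection is constant on it, and the curve is a line through the point.

If the point is at infinity, Theorem A applies. Otherwise it is rational, and we translate it to the origin. Then

V ∖ {0} = M_1e_1 ∪ … ∪ M_se_s,

where s = O(1), the sets M_i ⊂ F_p^* are large, and the vectors e_i are pairwise non-proportional. We may assume s is constant.

**Step 2: the M_i are unions of cosets of a subgroup of bounded index.** For a nontrivial multiplicative character χ, put c_i(χ) = Σ_{m∈M_i} χ(m). Every ξ ∈ S satisfies

Σ_i c_i(χ) χ(ξ(e_i)) = 0.  (3)

Suppose that, along a subsequence, there are characters χ of order tending to infinity with (c_i(χ))_i ≠ 0. Normalize these vectors to length one and pass to a convergent subsequence. For uniformly random ξ, the vector (χ(ξ(e_i)))_i becomes equidistributed on the s-dimensional torus. This follows from Weyl's criterion and Weil's bound, applied on random affine lines of forms ξ. A nonzero linear form vanishes only on a null subset of the torus. So (3) gives |S| = o(p^d), a contradiction.

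Hence only characters of bounded order occur in the functions 1_{M_i}. Their common kernel is the required subgroup.

**Step 3: T is a hyperplane.** We may assume that e_1, …, e_d form a basis. Each is parallel to a root. Write

T = {F(x)e_1 + x_2e_2 + … + x_de_d}.

By Lemma 2, each plane parallel to ⟨e_1,e_j⟩ meets T in the graph of a permutation. This graph determines none of the directions me_1 − m′e_j with m ∈ M_1 and m′ ∈ M_j. By Step 2 and Lemma 9, it is a line.

So F is affine in each variable separately, with nonzero slope. Each ∂F/∂x_j is then a multilinear polynomial without zeros. A nonconstant multilinear polynomial takes every value, so each ∂F/∂x_j is constant. Thus F is affine. ∎

## 7. Proof of Theorem D

As in [8, 13], a tiling that is not face-to-face contains a part that can slide along an axis. Lemma 2 rules this out directly.

Write the polycube as V + [0,1]^d, with 0 ∈ V. It is connected and not flat, so every standard basis vector e_j lies in V−V. In particular V is generating.

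Let T ⊂ R^d be the set of translation vectors. For s ∈ R^d put r_s(t) = ⌈t−s⌉, taken coordinatewise. For almost every s, no point of s + Z^d lies on the boundary of a cube of the tiling. For such s, a point s+z lies in t + v + [0,1]^d exactly when z = v + r_s(t). Hence r_s is injective on T, and r_s(T) is a tiling of Z^d by V.

Suppose two vectors of T have different fractional parts in some coordinate, say the first. By Fubini's theorem we can choose s and s′ as above with the following properties:

- they differ only in the first coordinate, and s_1 < s_1′ < s_1+1;
- the interval (s_1, s_1′] contains exactly one of the two fractional parts modulo 1.

Then there is a partition r_s(T) = A ⊔ B into nonempty sets such that r_{s′}(T) = (A−e_1) ⊔ B. Both are tilings, so A+V = A+V−e_1. Thus A+V and B+V are complementary nonempty unions of integer lines parallel to e_1.

For d = 1 this is already impossible. For d ≥ 2, choose two such lines, one in A+V and one in B+V, that differ by ±e_j for some j ≥ 2.

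By Lemmas 1 and 2, every integer line parallel to e_1 meets r_s(T). Since 0 ∈ V, the first line contains some a ∈ A and the second contains some b ∈ B. Choose k ∈ Z with b − (a+ke_1) = ±e_j. Because e_j ∈ V−V, the sets a+ke_1+V and b+V intersect. But the first lies in A+V and the second in B+V, a contradiction. ∎
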